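\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\eqdefa}{\overset{\rm def}{=}}
\newcommand{\nn}{\mathsf n}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}

\title[Spectral asymptotics for anharmonic oscillators]{Complete spectral asymptotics for anharmonic oscillators\\ with applications to Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bahouri, Barilari, Gallagher and L\'eautaud showed that the eigenvalues of the quartic oscillator attached to the Engel group satisfy $\sum_m\int \mathsf E_m(\mu)^{-\gamma}d\mu<\infty$ exactly when $\gamma>2$. We determine the distribution of these eigenvalues to all orders, and we do the same for the oscillators of every degree, which arise on the filiform groups. The integrated counting function is a series of powers plus an oscillating series produced by a single polynomial. This gives the optimal remainder in the Weyl law.

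On an arbitrary Carnot group we find the exact summability threshold, continue the sum meromorphically, and prove a Weyl law whose remainder is optimal in step two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

\subsection{The Engel group and the filiform groups}
A Carnot group $G$ is a simply connected nilpotent Lie group whose Lie algebra has a stratification $\mathfrak g=\bigoplus_i\mathfrak g_i$. Its homogeneous dimension is $Q=\sum_i i\dim\mathfrak g_i$, and its sublaplacian $\Delta_G$ is the sum of the squares of an orthonormal basis of $\mathfrak g_1$. A basic example of step $n+1$ is the filiform group $G_n=\R_x\times\R^{n+1}_y$, with horizontal fields
$$
X_1=\partial_x\,,\qquad X_2=\sum_{j=0}^n\frac{x^j}{j!}\,\partial_{y_j}\,.
$$
Thus $G_1$ is the Heisenberg group and $G_2$ is the Engel group. Up to scaling, the Fourier transform on $G_n$ turns $-\Delta_{G_n}$ into the family of oscillators
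$$
\mathsf P_\mu\eqdefa-\frac{d^2}{d\theta^2}+p_\mu(\theta)^2\,,\qquad
p_\mu(\theta)\eqdefa\frac{\theta^n}{n!}-\sum_{j=0}^{n-2}\mu_j\frac{\theta^j}{j!}\,,\qquad \mu\in\R^{n-1}.
$$
Let $0<\mathsf E_0(\mu)<\mathsf E_1(\mu)<\cdots$ be the eigenvalues of $\mathsf P_\mu$ on $L^2(\R)$, and set
$$
Z_n(\gamma)\eqdefa\sum_{m\in\N}\int_{\R^{n-1}}\frac{d\mu}{\mathsf E_m(\mu)^\gamma}\,,\qquad
N_n(\Lambda)\eqdefa\int_{\R^{n-1}}\sharp\{m\in\N,\ \mathsf E_m(\mu)<\Lambda\}\,d\mu\,.
$$
For $n=1$ there is no parameter, and $Z_1(\gamma)=\sum_m(2m+1)^{-\gamma}$. For $n\ge2$ the eigenvalues are not explicit. The central result of \cite[Theorem 1.3]{BBGL} is that
\begin{equation}\label{e:BBGL}
Z_2(\gamma)<\infty\quad\Longleftrightarrow\quad\gamma>2\,.
\end{equation}
In that paper the number $\mathsf C_G=3Z_2(7/2)$ governs the functional calculus of the Engel sublaplacian.

\subsection{Spectral analysis of the oscillators}
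Our first statement extends \eqref{e:BBGL} to every degree and describes what happens at the threshold and beyond it.

\begin{theorem}\label{t:zeta}
Let $n\geq2$, $\gamma_n\eqdefa(n^2+n+2)/4$ and $\beta_j\eqdefa\gamma_n-(n+1)j$ for $j\in\N$. Then
$$
Z_n(\gamma)<\infty\quad\Longleftrightarrow\quad\gamma>\gamma_n\,.
$$
The function $Z_n$ extends meromorphically to $\C$. Its poles are simple and are exactly the $\beta_j$ that do not belong to $-\N$. The residue at $\gamma_n$ is $nZ_{n-1}(\gamma_n)$. In particular $Z_2(\gamma)-\frac{\pi^2}{4(\gamma-2)}$ is an entire function.
\end{theorem}

The main result of this paper concerns the finer quantity $N_n$. Let $c_j$ be the residue of $Z_n(\gamma)/\gamma$ at $\beta_j$, and introduce the action and the periodic functions
$$
I(\mu)\eqdefa\frac1\pi\int_\R\big(1-p_\mu(x)^2\big)_+^{1/2}dx\,,\qquad
\Psi_d(y)\eqdefa\sum_{k\ge1}\frac{(-1)^k}{\pi k^{(d+1)/2}}\sin\Big(2\pi ky-\frac{(d-1)\pi}4\Big)\,.
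$$

\begin{theorem}\label{t:main}
Let $n\ge2$. The function $I$ has a unique maximum point $\mu_*$, which is nondegenerate. There are real functions $J,b_0,b_1,\dots$, smooth near $0$, with
$$
J(0)=I(\mu_*)\,,\qquad b_0(0)=|\det\nabla^2I(\mu_*)|^{-1/2},
$$
such that for every integer $L\geq1$, as $\Lambda\to+\infty$ and with $h\eqdefa\Lambda^{-\frac{n+1}{2n}}$,
\begin{equation}\label{e:main}
N_n(\Lambda)=\sum_{\beta_j>-L}c_j\Lambda^{\beta_j}
+\Lambda^{\frac{n-1}{4n}}\bigg(\sum_{l=0}^{L-1}h^l\,b_l(h^2)\,\Psi_{n+2l}\Big(\frac{J(h^2)}h\Big)+O(h^L)\bigg).
\end{equation}
In particular
\begin{equation}\label{e:two}
N_n(\Lambda)=\sum_{\beta_j>0}c_j\Lambda^{\beta_j}+b_0(0)\,\Lambda^{\frac{n-1}{4n}}\,\Psi_n\big(I(\mu_*)\Lambda^{\frac{n+1}{2n}}\big)+O\big(\Lambda^{-\frac1{2n}}\big)\,.
\end{equation}
Hence $N_n(\Lambda)-\sum_{\beta_j>0}c_j\Lambda^{\beta_j}$ is $O(\Lambda^{\frac{n-1}{4n}})$, and it is not $o(\Lambda^{\frac{n-1}{4n}})$.
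\end{theorem}

The potentials $p_\mu^2$ have up to $n$ wells, which can merge, degenerate or escape to infinity as $\mu$ varies. None of these events leaves an oscillating term in \eqref{e:main}, at any order. Here are the first cases.

\begin{enumerate}
\item The Engel group. Here $c_0=\pi^2/8$ and $c_j=0$ for all $j\ge1$, so the nonoscillating part of \eqref{e:main} is exactly $\pi^2\Lambda^2/8$. For $|\mu|<1$ and $k^2=(1+\mu)/2$ one has $I(\mu)=\frac8{3\pi}\big((2k^2-1)\mathrm E(k)+(1-k^2)\mathrm K(k)\big)$, with the complete elliptic integrals. The maximum is reached when $\mathrm K=2\mathrm E$, which gives $\mu_*\approx0.652$, $I(\mu_*)\approx0.985$ and $b_0(0)\approx0.882$. The remainder has exact order $\Lambda^{1/8}$.
\item Higher steps. For $n=3$ we get $N_3(\Lambda)=\frac27\mathsf C_G\Lambda^{7/2}+O(\Lambda^{1/6})$, so the Engel constant is the Weyl constant of the next group. For $n=4$ a second power appears: $N_4(\Lambda)=c_0\Lambda^{11/2}+c_1\Lambda^{1/2}+O(\Lambda^{3/16})$ with $c_1\neq0$.
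\end{enumerate}

\begin{remark}[On the case $n=2$]
The closest earlier work is that of Ivrii \cite{Iv} on magnetic fields vanishing along a curve. His correction to the magnetic Weyl formula involves the counting function of $-\hbar^2\partial_x^2+(\xi-x^\nu/\nu)^2$, integrated in the single parameter $\xi$. He obtains its leading oscillation from the Bohr--Sommerfeld rule. For $\nu=2$ this is our setting, so \eqref{e:two} with $n=2$ is essentially his. The point $\mu_*$ for $n=2$ also appears in \cite{HL}, through the critical energy $\mu_*^{-2}\approx2.35$. To our knowledge the expansion to all orders is new for $n=2$, and the whole statement is new for $n\ge3$, where there are $n-1$ parameters.
\end{remark}

\subsection{The sublaplacian on a general Carnot group}
Let $G$ be any Carnot group and let $T\in\mathfrak g_s$, $s\ge2$, be a nonzero central vector. Denote by $d\pi$ the Plancherel measure on the unitary dual. In an irreducible representation $\pi$, the vector $T$ acts as a scalar $i\lambda(\pi)$. If $\lambda(\pi)\ne0$, then $-\pi(\Delta_G)$ has a discrete sequence of positive eigenvalues $E_m(\pi)$, repeated with multiplicity. We set
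$$
N_G(\Lambda)\eqdefa\frac Qs\int_{0<\lambda(\pi)\le1}\sharp\big\{m,\ E_m(\pi)<\Lambda\,\lambda(\pi)^{2/s}\big\}\,d\pi\,,\qquad
Z_G(\gamma)\eqdefa\int_0^\infty E^{-\gamma}\,dN_G(E)\,.
$$
By homogeneity, $N_G$ counts eigenvalues on the slice $\lambda=1$. For $G=G_n$ and $T=\partial_{y_n}$ it equals $(2\pi)^{-n-1}N_n$ (see Section~\ref{s:basic}). Let $k_{\rm heat}$ be the convolution kernel of $e^{\Delta_G}$.

\begin{theorem}\label{t:carnot}
Set $\beta_j\eqdefa\frac{Q-s}2-sj$ and $a_j\eqdefa\frac{(-1)^j}{2\pi(2j)!}\int_\R z^{2j}k_{\rm heat}(\exp zT)\,dz\neq0$.
\begin{enumerate}
\item $Z_G(\gamma)<\infty$ if and only if $\gamma>\beta_0$. The function $\Gamma(\gamma)Z_G(\gamma)$ extends meromorphically to $\C$. Its poles are the $\beta_j$; they are simple, with residues $a_j$.
\item For measurable $F\ge0$, $a\in\R$ and $\gamma=(Q-as)/2$,
\begin{equation}\label{e:weighted}
\int|\lambda(\pi)|^{-a}\sum_mF(E_m(\pi))\,d\pi=s\,Z_G(\gamma)\int_0^\infty F(r)\,r^{\gamma-1}dr\,.
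\end{equation}
The constant is finite if and only if $a<1$.
\item As $\Lambda\to+\infty$,
$$
N_G(\Lambda)=\frac{a_0}{\Gamma(\beta_0+1)}\,\Lambda^{\beta_0}\Big(1+O\big(\Lambda^{-\frac s{2(s-1)}}\big)\Big)\,.
$$
\end{enumerate}
\end{theorem}

For the Engel group and $a=0$, \eqref{e:weighted} is the integration formula of \cite[Theorem 1.3]{BBGL}. Restricting a Schwartz kernel to the centre in order to bound the left side of \eqref{e:weighted} is an idea found in Martini \cite[Section 3]{Ma}. Finer weighted estimates on the Engel group, leading to the sharp multiplier theorem, are due to Han and Yang \cite{HY}. For eigenvalue counts in a single representation, see \cite{LMN}.

\begin{remark}
The remainder in (3) is optimal for $s=2$, since $N_1$ has jumps of size one. We do not claim that it is optimal for $s\ge3$, and by Theorem~\ref{t:main} it is not on the filiform groups. We do not know whether the relative remainder is always $O(\Lambda^{-s/2})$.
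\end{remark}

\subsection{Layout}
Section~\ref{s:count} splits $N_n$ into an explicit oscillating part and a part that behaves like a symbol in $\Lambda$. Section~\ref{s:basic} computes smooth averages of $N_G$ from convolution kernels. Section~\ref{s:proofs} proves the three theorems; for Theorem~\ref{t:main}, the averages identify the symbol. Appendix~\ref{s:app} proves two lemmas of spectral theory.

Throughout, $C$ and $c$ are positive constants that may change from line to line, and $O(h^\infty)$ means $O(h^L)$ for every $L$.

\section{Counting the eigenvalues of the operator $\mathsf P_\mu$}\label{s:count}

Fix $n\ge2$. For $\hbar,\eps>0$, let $\nn(\hbar,\mu,\eps)$ be the number of eigenvalues of $-\hbar^2\partial_x^2+p_\mu^2$ smaller than $\eps$. It is the index of the form
\begin{equation}\label{e:form}
\int_\R\hbar^2|u'|^2+(p_\mu^2-\eps)|u|^2\,dx\,,
\end{equation}
that is, the largest dimension of a subspace of the form domain (or of $C_c^\infty(\R)$) on which the form is negative. The dilation $\delta_R\mu\eqdefa(R^{n-j}\mu_j)_j$ has Jacobian $R^{2n\kappa}$, where $\kappa\eqdefa\frac{(n-1)(n+2)}{4n}$. Since $p_{\delta_R\mu}(x)=R^np_\mu(x/R)$,
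\begin{equation}\label{e:scaling}
\nn(\hbar,\delta_R\mu,\eps)=\nn(\hbar R^{-n-1},\mu,\eps R^{-2n})\,,\qquad
N_n(\Lambda)=\Lambda^\kappa\int\nn(h,\mu,1)\,d\mu\,,
\end{equation}
with $h=\Lambda^{-\frac{n+1}{2n}}$. We split the last integral into three regimes:
\begin{enumerate}
\item $\mu$ close to $\mu_*$ (single well regime);
\item $\mu$ bounded and away from $\mu_*$ (any configuration of wells and barriers);
\item $\mu$ large (the roots of $p_\mu$ form distant clusters).
\end{enumerate}
We start with rough bounds. Write $|\mu|$ for the largest modulus of a complex root of $p_\mu$.

\begin{lemma}\label{l:rough}
The set $\{|p_\mu|\le2\}$ has measure at most $C(1+|\mu|)^{-\frac1{n-1}}$. For $h\le1$ we have $\nn(h,\mu,3)\le C/h$, and $\nn(h,\mu,1)=0$ if $|\mu|\ge Ch^{1-n}$.
\end{lemma}

\begin{proof}
The roots $r_i$ sum to zero, so two of them are at distance at least $|\mu|$. Let $x\in A\eqdefa\{|p_\mu|\le2\}$. Then $\prod|x-r_i|\le2\,n!$ and one factor is at least $|\mu|/2$. So $x$ lies within $C(1+|\mu|)^{-1/(n-1)}$ of a root, which proves the first claim. As $A$ consists of at most $n$ intervals, Neumann bracketing gives $\nn(h,\mu,3)\le n+C|A|/h$. Finally
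$$
\int_A|u|^2\le|A|\,\|u\|_{L^2}\|u'\|_{L^2}\le\frac{|A|}{2h}\big(\|u\|_{L^2}^2+h^2\|u'\|_{L^2}^2\big)\,.
$$
Since $p_\mu^2-1\ge3-4\cdot\mathbf 1_A$, the form \eqref{e:form} with $\hbar=h$ and $\eps=1$ is nonnegative when $2|A|\le h$.
\end{proof}

\subsection{The critical polynomial}
Write $p=p_\mu$, $W=1-p^2$ and $\mathcal A=\{W\ge0\}$. For a real polynomial $v$ of degree at most $n-2$ and a real $\phi\in C_c^\infty(\R)$, set
$$
g_{v,\phi}\eqdefa2p(v+\phi p')-2\phi'W=2pv-\phi W'-2\phi'W\,.
$$
Call $\mu$ \emph{critical} if no $g_{v,\phi}$ is positive everywhere on $\mathcal A$. Let $\Omega$ be the open set of those $\mu$ for which $\mathcal A$ is an interval $[x_-,x_+]$, with $W>0$ inside and $p'(x_\pm)\neq0$.

\begin{proposition}\label{p:critical}
There is exactly one critical $\mu$, denoted $\mu_*$. It belongs to $\Omega$ and is the only maximum point of $I$. The function $I$ is smooth near $\mu_*$, and $\nabla^2I(\mu_*)$ is negative definite.
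\end{proposition}

The weight $W^{-1/2}$ used below also appears in the study of geodesics of $G_n$, see \cite{BD}.

\begin{proof}
\emph{Step 1: every maximum point of $I$ is critical.} The function $I$ is continuous, $I(0)>0$, and $I\to0$ at infinity by Lemma~\ref{l:rough}. So it has a maximum point $\mu$. Suppose $g_{v,\phi}>0$ on $\mathcal A$. For small $\tau>0$, compute the action of $p-\tau v$ with the substitution $x\mapsto x-\tau\phi(x)$. On $\mathcal A$ the integrand becomes $(W+\tau g_{v,\phi}+O(\tau^2))^{1/2}>W^{1/2}$. This contradicts maximality.

\emph{Step 2: a critical $\mu$ lies in $\Omega$ and satisfies $\nabla I(\mu)=0$.} The functions $g_{v,\phi}$ form a linear subspace of $C(\mathcal A)$ which misses the open cone of positive functions. By the Hahn--Banach theorem, some probability measure $\mathfrak m$ on $\mathcal A$ annihilates all of them. Taking $\phi=1$ near $\mathcal A$ gives $\int pp'\,d\mathfrak m=0$. Hence
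\begin{equation}\label{e:ortho}
\int pv\,d\mathfrak m=0\quad\text{for }\deg v\le n-1\,,\qquad 2(W\mathfrak m)'=W'\mathfrak m\quad\text{in }\mathcal D'(\R)\,.
\end{equation}
By the second identity, $\mathfrak m$ is a constant multiple of $W^{-1/2}dx$ on each component of $\{W>0\}$. Then $W\mathfrak m$ is an absolutely continuous function, so $W'\mathfrak m$ has no atom. Thus the atoms of $\mathfrak m$ lie where $p^2=1$ and $p'=0$, and there are at most $n-1$ of them.

The measure $\mathfrak m$ is not purely atomic. Otherwise we could take $v$ equal to $p$ at the atoms and get $\int pv\,d\mathfrak m=1$. It follows that $p$ changes sign $n$ times: if not, let $v$ be the monic polynomial whose roots are the sign changes; then $pv\ge0$ and $\int pv\,d\mathfrak m>0$. So $p$ has $n$ simple real roots, and the roots of $p'$ are real and interlace them.

Suppose $p'(c)=0$ and $|p(c)|>1$. Take $v=p'/(x-c)$, and $\phi=-1/(x-c)$ near $\mathcal A$. Then $g_{v,\phi}=-2W/(x-c)^2$ on $\mathcal A$, which has negative integral. This is impossible, so all critical values of $p$ lie in $[-1,1]$. Hence $\mathcal A=[x_-,x_+]$ and $p'(x_\pm)\neq0$. If one critical value were $\pm1$, every component of $\{W>0\}$ would have a double zero of $W$ as an endpoint. Then $W^{-1/2}$ would be integrable on none of them, and $\mathfrak m$ would be purely atomic. Therefore $\mu\in\Omega$ and $\mathfrak m=CW^{-1/2}dx$. The derivative of $I$ in the direction $v$ is $-\frac1\pi\int_{\mathcal A}pvW^{-1/2}dx$, which vanishes by \eqref{e:ortho}.

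\emph{Step 3: concavity.} Let $\mathcal C$ be the set of real polynomials $q$ of degree $n$ such that
$$
q^{(n)}>0\,,\quad q(0)=(-1)^n,\quad q(1)=1\,,\quad(-1)^nq'(0)<0<q'(1)\,,\quad|q|<1\text{ on }(0,1)\,.
$$
It is an open convex subset of an affine space of dimension $n-1$. Consider the smooth map $\Omega\to\mathcal C$ given by $q(t)=p_\mu(x_-+(x_+-x_-)t)$. Since $q^{(n)}=(x_+-x_-)^n$, one recovers $p_\mu$ smoothly from $q$ by a dilation and a translation. So this map is a diffeomorphism onto an open subset of $\mathcal C$. In these coordinates
$$
\pi I=(q^{(n)})^{1/n}\int_0^1\sqrt{1-q^2}\,dt\,.
$$
The integral is smooth on $\mathcal C$, because $(1-q^2)/(t(1-t))$ is a polynomial that is positive on $[0,1]$. Its second derivative in a direction $v\neq0$, with $v(0)=v(1)=0$, is $-\int_0^1v^2(1-q^2)^{-3/2}dt<0$. Also $\log q^{(n)}$ is concave. So the logarithm of the right side has negative definite Hessian on the convex set $\mathcal C$. Hence $\nabla I$ has at most one zero in $\Omega$, and the Hessian is negative definite there.
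\end{proof}

\subsection{The single well regime (1)}
We use the Bohr--Sommerfeld rule to all orders (see \cite{HR}). We need it with parameters and with the exact numbering of the eigenvalues, so a proof is given in Appendix~\ref{s:app}.

\begin{lemma}\label{l:BS}
There is a smooth real function $\mathcal I(\mu,t)$, defined near $(\mu_*,0)$, with $\mathcal I(\mu,0)=I(\mu)$ and the following property. For every $L$ there is $C_L$ such that, for $\mu$ near $\mu_*$, $h$ small and $y=\mathcal I(\mu,h^2)/h$,
$$
\sharp\{m\in\N,\ m+\tfrac12<y-C_Lh^L\}\le\nn(h,\mu,1)\le\sharp\{m\in\N,\ m+\tfrac12<y+C_Lh^L\}\,.
$$
\end{lemma}

Fix a real $\chi_*\in C_c^\infty$, equal to $1$ near $\mu_*$. We take it supported in a ball on which $\mathcal I\ge c$ and $\nabla_\mu^2\mathcal I\le-c$ for small $t$. Set
\begin{equation}\label{e:saw}
\sigma(y)\eqdefa\lfloor y+\tfrac12\rfloor-y=\sum_{k\ge1}\frac{(-1)^k}{\pi k}\sin(2\pi ky)\,,\qquad
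M_{\rm osc}(h)\eqdefa\int\chi_*(\mu)\,\sigma\Big(\frac{\mathcal I(\mu,h^2)}h\Big)d\mu\,.
\end{equation}
The series converges off $\mathbb Z+\frac12$ with bounded partial sums, so it can be integrated term by term.

\begin{corollary}\label{c:osc}
We have
$$
\int\chi_*(\mu)\,\nn(h,\mu,1)\,d\mu=\frac1h\int\chi_*(\mu)\,\mathcal I(\mu,h^2)\,d\mu+M_{\rm osc}(h)+O(h^\infty)\,.
$$
Moreover there are $J$ and $b_l$ as in Theorem~\ref{t:main} such that, for every $L$,
$$
M_{\rm osc}(h)=h^{\frac{n-1}2}\bigg(\sum_{l<L}h^lb_l(h^2)\Psi_{n+2l}\big(J(h^2)/h\big)+O(h^L)\bigg)\,.
$$
\end{corollary}

\begin{proof}
By Lemma~\ref{l:BS}, $\nn(h,\mu,1)=y+\sigma(y)$ unless $\mathcal I(\mu,h^2)$ lies in one of $O(1/h)$ intervals of length $O(h^{L+1})$. In that case the two sides differ by at most $1$. By uniform concavity, each interval corresponds to a set of $\mu$ of measure $O(h^{(L+1)/2})$. This gives the first formula.

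Let $J(t)$ be the maximum of $\mathcal I(\cdot,t)$ on the ball. Apply the Morse lemma with parameter $t$ and the stationary phase formula \cite[Section 7.7]{Ho}. Uniformly in $k\ge1$ and small $t$,
$$
\int\chi_*e^{\frac{2\pi ik}h\mathcal I(\mu,t)}d\mu
=e^{\frac{2\pi ik}hJ(t)}\sum_{l<L}b_l(t)\,e^{-\frac{i\pi}4(n-1+2l)}\Big(\frac hk\Big)^{\frac{n-1}2+l}+O\Big(\Big(\frac hk\Big)^{\frac{n-1}2+L}\Big)\,.
$$
Here the $b_l$ are real and smooth, and $b_0(0)=|\det\nabla^2I(\mu_*)|^{-1/2}$. Set $t=h^2$, take imaginary parts, multiply by $(-1)^k/(\pi k)$ and sum over $k$.
\end{proof}

\subsection{The nonoscillating regimes (2) and (3)}
We do not locate individual eigenvalues here. Instead we deform $\mu$ and $x$ together so that the form \eqref{e:form} increases strictly. This is a form version of Mourre's method for fibred operators \cite{GN}, combined with complex distortion as in \cite{Hun}. The abstract tool is the following lemma, proved in Appendix~\ref{s:app}.

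\begin{lemma}\label{l:abstract}
Let $K(z,w)$, $|z|,|w|<r$, be a holomorphic family of bounded operators on a Hilbert space, selfadjoint for real $z,w$. Assume that $\|K\|\le C$, that $\partial_zK(0,0)\ge c>0$, and that the form of $K(0,0)$ is at least $\frac12\|\cdot\|^2$ on a closed subspace of finite codimension $\mathcal N$. Then there are $r_0>0$ and constants $C_k$, depending only on $r,c,C$ and $k$, such that for $\chi\in C_c^\infty((-r_0,r_0))$ the function
$$
w\longmapsto\int_\R\chi(z)\ind K(z,w)\,dz
$$
is smooth on $(-r_0,r_0)$, and its $k$-th derivative is bounded by $C_k\,\mathcal N\,\|\chi\|_{C^{k+2}}$.
\end{lemma}

By \eqref{e:scaling}, large values of $\mu$ correspond to small values of $\eps$. So both regimes are covered by the next statement.

\begin{lemma}\label{l:local}
Let $\omega\in\R^{n-1}$. Assume either
\begin{itemize}
\item[(a)] $\omega\neq\mu_*$ and $\eps=1$, or
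\item[(b)] $\omega\ne0$ and $0<\eps\le\eps_0$, where $\eps_0$ is small enough depending on $\omega$.
\end{itemize}
Then there are $\hbar_0>0$ and a neighbourhood $\mathcal U$ of $\omega$ such that, for $\chi\in C_c^\infty(\mathcal U)$, $k\in\N$ and $\hbar<\hbar_0$,
$$
\Big|(\hbar\partial_\hbar)^k\int\chi(\mu)\,\nn(\hbar,\mu,\eps)\,d\mu\Big|\le C_{k,\chi}\,\sup_\mu\nn(\hbar,\mu,3\eps)\,.
$$
None of $\hbar_0$, $\mathcal U$, $C_{k,\chi}$ depends on $\eps$.
\end{lemma}

\begin{corollary}\label{c:reg}
The function $M_{\rm reg}(h)\eqdefa\int(1-\chi_*(\mu))\,\nn(h,\mu,1)\,d\mu$ is smooth for small $h$. There is $M$ such that $|(h\partial_h)^kM_{\rm reg}(h)|\le C_kh^{-M}$ for all $k$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{c:reg} from Lemma~\ref{l:local}]
Write $1-\chi_*=\chi_0+\sum_{j\ge j_0}\chi_1\circ\delta_{2^{-j}}$, where $\chi_1\in C_c^\infty(\R^{n-1}\setminus\{0\})$ generates a dyadic partition of unity and $\chi_0\in C_c^\infty(\R^{n-1}\setminus\{\mu_*\})$. Cover $\supp\chi_1$ by finitely many neighbourhoods from case (b). Take $j_0$ so large that $2^{-2nj_0}$ is below the corresponding values of $\eps_0$. Then cover $\supp\chi_0$ by finitely many neighbourhoods from case (a).

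By Lemma~\ref{l:rough}, the term with $\chi_0$ has all its $(h\partial_h)$-derivatives $O(1/h)$. With $R=2^j$, the $j$-th term equals
$$
R^{2n\kappa}\int\chi_1(\mu)\,\nn(hR^{-n-1},\mu,R^{-2n})\,d\mu\,.
$$
By Lemma~\ref{l:local}, \eqref{e:scaling} and Lemma~\ref{l:rough}, its derivatives are $O(R^{2n\kappa}/h)$, and it vanishes unless $R\le Ch^{1-n}$. Summing over $j$ gives the claim with $M=1+2n\kappa(n-1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:local}]
We shall construct the following objects:
\begin{itemize}
\item a map $(z,\mu)\mapsto\Theta_z(\mu)$, holomorphic near $(0,\omega)$, real for real arguments, with $\Theta_0={\rm Id}$;
\item real smooth functions $\phi,\psi$ on $\R$, with $\phi$ and $\psi'$ compactly supported.
\end{itemize}
Write $p=p_\mu$, $P_z(x)=p_{\Theta_z(\mu)}(x+z\phi(x))$ and $\dot P=\partial_zP_z|_{z=0}$. We require, uniformly for real $\mu$ near $\omega$, small complex $z$ and the allowed $\eps$,
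\begin{gather}
|P_z|^2\le C(p^2+\eps)\ \text{ on }\R\,,\qquad p^2+\eps\ge c\ \text{ on }\supp\psi'\,,\label{e:i}\\
\psi-\phi'\ge c\,,\qquad(\psi+\phi')(p^2-\eps)+2p\dot P\ge c\,(p^2+\eps)\quad\text{on }\R\,.\label{e:ii}
\end{gather}

\emph{Step 1: these conditions suffice.} Fix $\mu,\hbar,\eps$. Give the form domain the norm $\|U\|_{\mathcal H}^2=\int\hbar^2|U'|^2+(p^2+\eps)|U|^2$, and define $K(z,w)$ by
$$
(KU,V)_{\mathcal H}=\int_\R e^{z\psi}\Big[\frac{\hbar^2e^{2w}}{1+z\phi'}\Big(U'+\frac z2\psi'U\Big)\Big(\overline V'+\frac z2\psi'\overline V\Big)+(1+z\phi')(P_z^2-\eps)U\overline V\Big]dx\,.
$$
By \eqref{e:i}, this family is holomorphic and uniformly bounded on a fixed bidisc. For real $z,w$ it is the form \eqref{e:form} with parameters $(\hbar e^w,\Theta_z(\mu),\eps)$, after the substitution $u(x+z\phi(x))=e^{z\psi(x)/2}U(x)$. Hence
$$
\ind K(z,w)=\nn(\hbar e^w,\Theta_z(\mu),\eps)\,.
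$$
Next,
$$
(\partial_zK(0,0)U,U)_{\mathcal H}=\int\hbar^2(\psi-\phi')|U'|^2+\hbar^2\psi'\,{\rm Re}(U'\overline U)+\big[(\psi+\phi')(p^2-\eps)+2p\dot P\big]|U|^2\,.
$$
By \eqref{e:i} and \eqref{e:ii}, this is at least $(c-C\hbar)\|U\|_{\mathcal H}^2$. Finally $(K(0,0)U,U)_{\mathcal H}=\|U\|_{\mathcal H}^2-2\eps\|U\|_{L^2}^2$. This is at least $\frac12\|U\|^2_{\mathcal H}$ on the spectral subspace $\{-\hbar^2\partial_x^2+p^2\ge3\eps\}$, whose codimension is $\nn(\hbar,\mu,3\eps)$. So Lemma~\ref{l:abstract} applies for small $\hbar$, with uniform constants.

Let $\mathcal V$ be a small neighbourhood of $\omega$. Choose $\eta\in C_c^\infty((-r_0,r_0))$ of integral $1$ and small support, and $\mathcal U$ small. Then for $z\in\supp\eta$ the map $\Theta_z$ is a diffeomorphism of $\mathcal V$ onto a set containing $\mathcal U$. Changing variables and averaging in $z$,
$$
\int\chi(\mu)\,\nn(\hbar e^w,\mu,\eps)\,d\mu=\int_{\mathcal V}\int_\R\eta(z)\,\chi(\Theta_z(\mu))\,\det d\Theta_z(\mu)\ \nn(\hbar e^w,\Theta_z(\mu),\eps)\,dz\,d\mu\,.
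$$
Lemma~\ref{l:abstract}, applied to the inner integral, gives the stated bound.

\emph{Step 2: construction in case (a).} By Proposition~\ref{p:critical} there are $v,\phi$ and $c,\delta>0$ such that, for $\mu=\omega$, we have $g_{v,\phi}\ge2c$ on $\{p^2\le1+\delta\}$. Define $\Theta_z$ by $p_{\Theta_z(\mu)}=p_\mu+zv$. Set $\psi=\phi'+\psi_0$, where $\psi_0\geq c$ is smooth, equals $c$ on $\{p_\omega^2\le1\}$, and equals a large constant on $\{p_\omega^2\ge1+\delta\}$.

Then \eqref{e:i} and the first part of \eqref{e:ii} are clear. The left side of the second part is $g_{v,\phi}+\psi_0(p^2-1)$. For $\mu=\omega$ it is at least $c$ on $\{p^2\le1+\delta\}$. Elsewhere it is at least $p^2+1$, because $|g_{v,\phi}|\le C(1+p^2)$. For $\mu$ near $\omega$ it changes by $o(1)(1+p_\omega^2)$, so \eqref{e:ii} persists.

\emph{Step 3: construction in case (b).} We move the clusters of roots apart while contracting each of them. Let $t_j$ be the distinct complex roots of $p_\omega$ and $k_j$ their multiplicities. Since $\sum k_jt_j=0$ and $\omega\neq0$, we have $k_j\le n-1$. Take $\delta>0$ small, so that the discs $D(t_j,3\delta)$ are disjoint and those with nonreal centre miss $\R$. Set
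$$
\Xi(\zeta)\eqdefa(n+1)t_j-\zeta\quad\text{on }D(t_j,3\delta)\,.
$$
For complex $\mu$ near $\omega$, exactly $k_j$ of the roots $r_i$ of $p_\mu$ lie in $D(t_j,\delta/2)$. Let $p_{\Theta_z(\mu)}$ be the polynomial with leading coefficient $1/n!$ and roots $r_i+z\Xi(r_i)$. These roots sum to zero. Their power sums are Cauchy integrals of $(\zeta+z\Xi(\zeta))^kp_\mu'/p_\mu$, so $\Theta$ is holomorphic. It is real for real arguments because $\Xi(\bar\zeta)=\overline{\Xi(\zeta)}$.

Let $A_1\subset A_2$ be the sets of real points within $\delta$, respectively $2\delta$, of a real $t_j$. Choose $\phi\in C_c^\infty(\R)$ equal to $\Xi$ on $A_2$. Then
$$
P_z=p\prod_i(1+zd_i)\,,\qquad\dot P=p\sum_id_i\,,\qquad d_i(x)\eqdefa\frac{\phi(x)-\Xi(r_i)}{x-r_i}\,.
$$
If $x\in A_2$ and $r_i$ are near the same $t_j$, then $d_i=-1$. Otherwise $|x-r_i|\ge\delta$. So the $d_i$ are bounded. If $x\in A_2$ and $r_i$ are near different points $t_j$ and $t_l$, then
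$$
d_i=\frac{(n+1)(t_j-t_l)}{x-r_i}-1=n+O(\delta)\,.
$$
Hence, for $\delta$ small, the real function $\sum d_i$ satisfies
$$
\sum_id_i=n(n-k_j)-k_j+O(\delta)\ge\tfrac12\quad\text{on }A_2\,.
$$
Outside $A_1$ we have $p^2\ge2\eps_0$ for some $\eps_0>0$. Take a smooth $\psi\ge\frac12$, equal to $\frac12$ on $A_1$ and to a large constant outside $A_2$. Then \eqref{e:i} holds. On $A_2$ we have $\phi'=-1$ and $(\psi-\frac12)(p^2-\eps)\ge0$. So $\psi-\phi'\ge\frac32$ there, and
$$
(\psi+\phi')(p^2-\eps)+2p\dot P\ge-\tfrac12(p^2-\eps)+p^2=\tfrac12(p^2+\eps)\,.
$$
Outside $A_2$, \eqref{e:ii} holds because $\psi$ is large, $p^2-\eps\ge p^2/2$ and $|p\dot P|\le Cp^2$.
\end{proof}

\section{Basic facts on Carnot groups}\label{s:basic}

Let $G,T,s,\beta_j,a_j$ be as in Theorem~\ref{t:carnot}. We use the following classical facts (see \cite{CG,FR}).
\begin{itemize}
\item[(F1)] For $f\in\mathcal S(\R)$, the convolution kernel $k_f$ of $f(-\Delta_G)$ belongs to $\mathcal S(G)$ \cite{Hul}. The map $f\mapsto k_f$ is continuous, by the closed graph theorem. The heat kernel is positive.
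\item[(F2)] One has $k_f(x)=\int\tr\big(\pi(x)f(-\pi(\Delta_G))\big)d\pi$, with absolute convergence. The dilation of ratio $R$ multiplies $\lambda(\pi)$ by $R^s$, $E_m(\pi)$ by $R^2$ and $d\pi$ by $R^Q$. The map $\pi\mapsto\bar\pi$ preserves $d\pi$ and $E_m$, and changes the sign of $\lambda$.
\item[(F3)] If $F\in\mathcal S(\R)$ is even and $\supp\widehat F\subset[-\tau,\tau]$, then the kernel of $F(\sqrt{-\Delta_G})$ is supported in the sub-Riemannian ball of radius $\tau$ \cite{Me}. This ball meets $\exp(\R T)$ within $\{\exp zT,\ |z|\le C\tau^s\}$.
\end{itemize}
By (F2), the pairs $(\pi,m)$ with $E_m(\pi)<\Lambda$ have measure $C\Lambda^{Q/2}$. Hence $N_G(\Lambda)\le C\Lambda^{Q/2}$. By homogeneity, the image of $\{\lambda(\pi)>0\}$ under $(\pi,m)\mapsto(\lambda,E)=(\lambda(\pi),\lambda(\pi)^{-2/s}E_m(\pi))$ carries the measure
\begin{equation}\label{e:polar}
\lambda^{Q/s-1}d\lambda\,dN_G(E)\,.
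\end{equation}

On $G_n$ the generic representations act on $L^2(\R)$ by $X_1\mapsto\frac d{d\theta}$ and $X_2\mapsto iq(\theta)$, where $q=\lambda\frac{\theta^n}{n!}+\sum_{j\le n-2}q_j\frac{\theta^j}{j!}$. The Plancherel measure is $(2\pi)^{-n-1}|\lambda|\,d\lambda\,dq_0\cdots dq_{n-2}$, see \cite[Section 4.3]{CG}. Here $s=n+1$ and $Q=1+\frac{s(s+1)}2$. For $\lambda>0$ write $q(\theta)=\lambda^{1/s}p_\mu(\lambda^{1/s}\theta)$. The eigenvalues become $\lambda^{2/s}\mathsf E_m(\mu)$, and the measure becomes $(2\pi)^{-n-1}\lambda^{Q/s-1}d\lambda\,d\mu$. Therefore
\begin{equation}\label{e:fil}
N_{G_n}=(2\pi)^{-n-1}N_n\,,\qquad\tfrac{Q-s}2=\gamma_n\,.
\end{equation}

\begin{lemma}\label{l:centre}
For $f\in\mathcal S(\R)$, the function $\Phi_f(\lambda)\eqdefa\frac1{2\pi}\int_\R k_f(\exp zT)e^{-i\lambda z}dz$ is even and belongs to $\mathcal S(\R)$. It depends continuously on $f$, and
\begin{equation}\label{e:centre}
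\int f(tE)\,dN_G(E)=t^{-\beta_0}\,\Phi_f(t^{s/2})\,,\qquad t>0\,.
\end{equation}
\end{lemma}

\begin{proof}
By (F2), $k_f(\exp zT)=\int e^{i\lambda(\pi)z}\tr f(-\pi(\Delta_G))\,d\pi$. So the image of $\tr f(-\pi(\Delta_G))\,d\pi$ under $\pi\mapsto\lambda(\pi)$ has density $\Phi_f$. This density is Schwartz by (F1) and even by (F2). By \eqref{e:polar}, it equals $\lambda^{Q/s-1}\int f(\lambda^{2/s}E)\,dN_G(E)$ for almost every $\lambda>0$. Both sides are continuous, so equality holds for all $\lambda>0$. Put $t=\lambda^{2/s}$.
\end{proof}

Taking $f(E)=e^{-E}$ on $\R_+$ shows that $\{\lambda(\pi)=0\}$ is a Plancherel null set.

\section{Proof of Theorems \ref{t:zeta}, \ref{t:main} and \ref{t:carnot}}\label{s:proofs}

\subsection{Summability and meromorphic continuation}

\begin{proof}[Proof of Theorem~\ref{t:carnot} (1) and (2)]
Take $f(E)=e^{-E}$ on $\R_+$ in \eqref{e:centre}. For $\gamma>0$,
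$$
\Gamma(\gamma)Z_G(\gamma)=\int_0^\infty t^{\gamma-\beta_0-1}\,\Phi_f(t^{s/2})\,dt\,.
$$
The function $\Phi_f(t^{s/2})$ decays rapidly at infinity. Since $\Phi_f$ is even, it has the expansion $\sum_ja_jt^{sj}$ at $t=0$. Moreover $(-1)^ja_j>0$, because the heat kernel is positive. So the integral converges exactly when $\gamma>\beta_0$, and subtracting Taylor polynomials on $(0,1)$ gives the stated continuation. For $\gamma\le0$, $Z_G(\gamma)=\infty$ because $N_G$ is unbounded. This proves (1).

Formula \eqref{e:weighted} follows from \eqref{e:polar}, the symmetry $\lambda\mapsto-\lambda$ and the change of variable $r=\lambda^{2/s}E$. The condition $\gamma>\beta_0$ means $a<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:zeta}]
By \eqref{e:fil}, only the residue remains to be computed. We have $G_n/\exp(\R T)=G_{n-1}$, whose homogeneous dimension is $2\gamma_n$. Integrating the heat kernel of $G_n$ along the centre gives that of $G_{n-1}$. So $2\pi a_0$ is the value at the origin of the heat kernel of $G_{n-1}$. By (F2), \eqref{e:weighted} with $a=0$ and \eqref{e:fil}, this value is $(2\pi)^{-n}n\,\Gamma(\gamma_n)Z_{n-1}(\gamma_n)$. The residue of $Z_n$ is therefore $(2\pi)^{n+1}a_0/\Gamma(\gamma_n)=nZ_{n-1}(\gamma_n)$. For $n=2$ it is $2\sum(2m+1)^{-2}=\pi^2/4$, and $\beta_j=2-3j\in-\N$ for $j\ge1$.
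\end{proof}

\subsection{The complete expansion}
Let $c_j=a_j/\Gamma(\beta_j+1)$ be the residue of $Z_G(\gamma)/\gamma$ at $\beta_j$. Set $\Sigma_i(\Lambda)\eqdefa\sum_{j<i}c_j\Lambda^{\beta_j}$.

\begin{lemma}\label{l:smooth}
For every $i$ there is $k$ such that, for all smooth $\rho$ supported in $[-1,1]$ and all $\Lambda\ge1$,
$$
\Big|\int(N_G-\Sigma_i)(\Lambda e^v)\,\rho(v)\,dv\Big|\le C\|\rho\|_{C^k}\,\Lambda^{\beta_i}\,.
$$
\end{lemma}

\begin{proof}
Let $f(r)=\int_{\log r}^\infty\rho(v)dv$ for $r>0$. It is constant near $0$, and we extend it to $\R$ with a fixed cutoff. By Lemma~\ref{l:centre} and Taylor's formula,
$$
\int N_G(\Lambda e^v)\rho(v)\,dv=\int f(E/\Lambda)\,dN_G(E)=\sum_{j<i}\tau_j\Lambda^{\beta_j}+O\big(\|\rho\|_{C^k}\Lambda^{\beta_i}\big)\,,
$$
where $\tau_j=\Phi_f^{(2j)}(0)/(2j)!$. The Mellin transform in $t$ of \eqref{e:centre} equals $\gamma^{-1}Z_G(\gamma)\int\rho(v)e^{\gamma v}dv$. Its residue at $\beta_j$ is $\tau_j$. Hence $\tau_j=c_j\int\rho(v)e^{\beta_jv}dv$.
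\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The claims about $\mu_*$ are in Proposition~\ref{p:critical}. By \eqref{e:scaling} and Corollaries~\ref{c:osc} and~\ref{c:reg},
\begin{equation}\label{e:split}
N_n(\Lambda)=S(\Lambda)+\Lambda^\kappa M_{\rm osc}(h)+O(\Lambda^{-\infty})\,,\qquad|(\Lambda\partial_\Lambda)^lS(\Lambda)|\le C_l\Lambda^{M'}\quad\text{for all }l\,,
\end{equation}
with $M'$ independent of $l$. It remains to identify $S$.

Fix $i$. By \eqref{e:fil}, Lemma~\ref{l:smooth} holds for $N_n$, with the $c_j$ of Theorem~\ref{t:main}; let $k$ be the corresponding integer. Put $\eta=\Lambda^{-\delta}$ with $\delta=1/(k+4)$. Let $\rho_0\in C_c^\infty((-1,1))$ have integral $1$ and vanishing moments of orders $1,\dots,l-1$, where $l$ is large. Replace $\Lambda$ by $\Lambda e^{\eta v}$ in \eqref{e:split}, subtract $\Sigma_i$, and integrate against $\rho_0(v)dv$. We examine the three resulting terms.
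\begin{itemize}
\item The function $\rho=\eta^{-1}\rho_0(\cdot/\eta)$ satisfies $\|\rho\|_{C^k}\le C\Lambda$. So the average of $N_n-\Sigma_i$ is $O(\Lambda^{\beta_i+1})$.
\item By Taylor's formula, the average of $S-\Sigma_i$ is $(S-\Sigma_i)(\Lambda)+O(\Lambda^{\max(M',\gamma_n)-\delta l})$.
\item As a function of $v$, the phase $\mathcal I(\mu,h^2)/h$ in \eqref{e:saw} has first derivative at least $c\eta/h$, and all its derivatives are $O(\eta/h)$. Moreover $\eta/h\ge\Lambda^{1/4}$. Integrating by parts in each term of the Fourier series shows that the average of $\Lambda^\kappa M_{\rm osc}$ is $O(\Lambda^{-\infty})$.
\end{itemize}
For $l$ large we obtain $S=\Sigma_i+O(\Lambda^{\beta_i+1})$, and $i$ is arbitrary. We insert this and Corollary~\ref{c:osc} in \eqref{e:split}. Since $\Lambda^\kappa h^{(n-1)/2}=\Lambda^{\frac{n-1}{4n}}$ and $\Lambda^{-1}\le h$, this proves \eqref{e:main}.

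To deduce \eqref{e:two}, take $L=1$. The $\beta_j$ belong to $\frac12\mathbb Z$, and they are nonzero because $4\beta_j\equiv2$ modulo $n+1$. So the powers with $\beta_j\le0$ are $O(\Lambda^{-1/2})$. The function $\Psi_n$ is H\"older continuous of order $\frac12$, since $\sum k^{-3/2}\min(1,kt)\le Ct^{1/2}$. Also $J(h^2)/h=I(\mu_*)/h+O(h)$. The error is therefore $O(\Lambda^{\frac{n-1}{4n}}h^{1/2})=O(\Lambda^{-\frac1{2n}})$. The last claim holds because $\Psi_n$ is continuous, periodic and not identically zero.
\end{proof}

\subsection{The Weyl law on a general group}

\begin{proof}[Proof of Theorem~\ref{t:carnot} (3)]
For $\lambda>0$ let $\nu_\lambda$ be the image of $\lambda^{2\beta_0/s}dN_G$ under $E\mapsto\lambda^{1/s}\sqrt E$. Then $\Lambda^{-\beta_0}N_G(\Lambda)=\nu_\lambda([0,1))$ for $\lambda=\Lambda^{-s/2}$. An even $F\in\mathcal S(\R)$ can be written $F(r)=f(r^2)$, with $f\in\mathcal S(\R)$ depending continuously on $F$ (Whitney). Then $\int Fd\nu_\lambda=\Phi_f(\lambda)$ by \eqref{e:centre}. By Karamata's theorem, $\nu_\lambda$ converges as $\lambda\to0$ to the measure $\nu_0$ with $\nu_0([0,r))=c_0r^{2\beta_0}$. Since $\Phi_f$ is even,
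\begin{equation}\label{e:taylor}
\int F\,d\nu_\lambda-\int F\,d\nu_0=O(\lambda^2)\,,
\end{equation}
with a constant bounded by a Schwartz seminorm of $F$.

Take $\vartheta\in C_c^\infty((\frac12,2))$ with $\vartheta\ge0$ and $\vartheta=1$ near $1$. By \eqref{e:taylor}, the function $(1-\vartheta)\mathbf 1_{[0,1)}$ contributes an error $O(\lambda^2)$. It remains to compare the distribution functions of $\vartheta\nu_\lambda$ and $\vartheta\nu_0$. Set $F_t(r)=\vartheta(|r|)e^{it|r|}$ and $w_\lambda(t)=\int F_t\,d\nu_\lambda$. This function is uniformly bounded, and we extend it evenly in $\lambda$. We claim that
\begin{equation}\label{e:decay}
w_\lambda(t)=O(|t|^{-\infty})\quad\text{uniformly for }1\le|t|\le\tau\eqdefa c\,\lambda^{-\frac1{s-1}}\,.
\end{equation}

Up to an error $O(|t|^{-\infty})$ in $\mathcal S$, $F_t$ has Fourier support in $[-3|t|,3|t|]$. By (F3), up to a uniform error $O(|t|^{-\infty})$, the function $v\mapsto w_{\lambda(1+v)}(t)$ then has spectrum in $[-C\lambda|t|^s,C\lambda|t|^s]$. For $c$ small, this interval lies in $[-B,B]$ with $B=|t|/(20s)$. Let $\varphi\in\mathcal S(\R)$ be even, with $\widehat\varphi=1$ on $[-1,1]$ and $\supp\widehat\varphi\subset[-2,2]$. Let $\chi\in C_c^\infty((-\frac12,\frac12))$ equal $1$ near $0$. Then
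$$
w_\lambda(t)=\int B\varphi(Bv)\,\chi(v)\,w_{\lambda(1+v)}(t)\,dv+O(|t|^{-\infty})\,.
$$
By the definition of $\nu_\lambda$,
$$
w_{\lambda(1+v)}(t)=(1+v)^{2\beta_0/s}\int F_t\big((1+v)^{1/s}r\big)\,d\nu_\lambda(r)\,.
$$
Write $B\varphi(Bv)$ as a Fourier integral over $|\xi|\le2B$. We obtain integrals in $v$ with phase $t(1+v)^{1/s}r-\xi v$, where $r\le4$ and $\nu_\lambda([0,4])\le C$. On the support of the amplitude, the derivative of this phase has modulus at least $\frac{|t|}{3s}-\frac{|t|}{10s}$. Integration by parts proves \eqref{e:decay}.

By \eqref{e:taylor}, $w_\lambda-w_0$ and its $t$-derivative are $O(\lambda^2(1+|t|)^k)$ for some $k$. Also $w_0\in\mathcal S(\R)$. Taking a geometric mean with \eqref{e:decay} gives $|w_\lambda(t)-w_0(t)|\le C\lambda/|t|$ for $1\le|t|\le\tau$.

We now use Esseen's inequality \cite[Section XVI.3]{Fe}. If $\sigma_1,\sigma_2$ are probability measures and $\sigma_2$ has density at most $D$, their distribution functions differ by at most
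$$
\frac1\pi\int_{-\tau}^\tau\frac{|\widehat\sigma_1(t)-\widehat\sigma_2(t)|}{|t|}\,dt+\frac{24D}{\pi\tau}\,.
$$
Apply it to $\vartheta\nu_\lambda$ and $\vartheta\nu_0$, divided by their masses, which differ by $O(\lambda^2)$. We get
$$
\nu_\lambda([0,1))=c_0+O(\lambda+\tau^{-1})=c_0+O\big(\Lambda^{-\frac s{2(s-1)}}\big)\,.\qedhere
$$
\end{proof}

\appendix
\section{Spectral theory}\label{s:app}

\subsection{Increasing families of operators}

\begin{proof}[Proof of Lemma~\ref{l:abstract}]
We may assume that $\chi$ is real. Write $K$ in blocks, the second block corresponding to the given subspace of codimension $\mathcal N$. By the Cauchy estimates there is $r_0$ such that, for $|z|,|w|\le4r_0$,
$$
{\rm Re}\,K_{22}\ge\tfrac14\,,\qquad{\rm Re}\,\partial_zK\ge\tfrac c2\,,\qquad\|\partial_wK\|\le C'\,.
$$
The Schur complement $S=K_{11}-K_{12}K_{22}^{-1}K_{21}$ is a bounded holomorphic $\mathcal N\times\mathcal N$ matrix. For real arguments it is Hermitian and $\ind S=\ind K$. For all arguments, $(Su,u)=(K\tilde u,\tilde u)$ with $\tilde u=(u,-K_{22}^{-1}K_{21}u)$.

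Let $x,w_0\in(-r_0,r_0)$ and $0<\tau\le r_0$. Since $K(x,w_0)$ is selfadjoint, we have ${\rm Im}\,K(x+i\tau,w_0)\ge c\tau/2$. Hence ${\rm Im}\,K(x+i\tau,w)\ge c\tau/4$ for complex $w$ with $|w-w_0|\le c'\tau$, and the same bound holds for $S$. So the eigenvalues of $S$ are bounded and have imaginary part at least $c\tau/4$. Therefore $\ell\eqdefa\tr\log S$, with arguments in $(0,\pi)$, is holomorphic there and satisfies $|\ell|\le C'\mathcal N/\tau$. By Cauchy's formula,
$$
|\partial_w^k\ell(x+i\tau,w_0)|\le C_k\,\mathcal N\tau^{-k-1}\,.
$$
For real $w$ set $g(\tau,w)=\int\chi(x)\ell(x+i\tau,w)\,dx$. Since $\partial_\tau\ell=i\partial_x\ell$, integration by parts gives
$$
|\partial_\tau^j\partial_w^kg|\le C_k\,\mathcal N\|\chi\|_{C^j}\tau^{-k-1}\,.
$$
Apply Taylor's formula in $\tau$ at $\tau=r_0$, with integral remainder involving $\partial_\tau^{k+2}$. It shows that $\partial_w^kg$ converges uniformly as $\tau\to0$, to a limit bounded by $C_k\,\mathcal N\|\chi\|_{C^{k+2}}$.

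Finally, for real $w$, the holomorphic function $\det S(\cdot,w)$ is not identically zero, so its zeros are isolated. At any other real $x$, ${\rm Im}\,\ell(x+i\tau,w)\to\pi\ind S(x,w)$. As $0\le{\rm Im}\,\ell\le\pi\mathcal N$, dominated convergence gives ${\rm Im}\,g(0^+,w)=\pi\int\chi(x)\ind K(x,w)\,dx$.
\end{proof}

\subsection{The Bohr--Sommerfeld rule with parameters}
We follow the classical reduction to the harmonic oscillator by Liouville transformations (see \cite{Ol}).

\begin{proof}[Proof of Lemma~\ref{l:BS}]
Let $X$ be an increasing diffeomorphism of $\R$ and $t=h^2$. The substitution $u(X(\xi))=X'(\xi)^{1/2}\tilde u(\xi)$ is a bijection of $C_c^\infty(\R)$. It turns the form $\int t|u'|^2+V|u|^2$ into the form of the same type with potential
\begin{equation}\label{e:liouville}
X'^2\,V\circ X-\tfrac t2\{X\}\,,\qquad\{X\}\eqdefa\frac{X'''}{X'}-\frac32\Big(\frac{X''}{X'}\Big)^2.
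\end{equation}
So it preserves the index. Write $f\in S^a$ if $|\partial_\xi^jf|\le C_j\langle\xi\rangle^{a-j}$ for all $j$, uniformly for $\mu$ in a fixed compact neighbourhood of $\mu_*$ in $\Omega$.

Set $\alpha_0=2I(\mu)$ and define $X_0$ by
$$
\int_{x_-}^{X_0(\xi)}|p_\mu^2-1|^{1/2}dx=\int_{-\sqrt{\alpha_0}}^\xi|y^2-\alpha_0|^{1/2}dy\,.
$$
The choice of $\alpha_0$ ensures that $X_0(\pm\sqrt{\alpha_0})=x_\pm$. Measured from a turning point, each side is the $\frac32$-th power of a smooth local coordinate. So $X_0$ is a diffeomorphism, smooth in $(\xi,\mu)$, and
$$
X_0'^2\,\big(p_\mu(X_0)^2-1\big)=\xi^2-\alpha_0\,.
$$
At infinity $|X_0|\asymp|\xi|^{2/(n+1)}$. Differentiating the last equation repeatedly gives $X_0''/X_0'\in S^{-1}$, hence $\{X_0\}\in S^{-2}$. So the potential $p_\mu^2-1$ is reduced to the case $k=1$ of
\begin{equation}\label{e:Vk}
V_k=\xi^2-\sum_{j<k}t^j\alpha_j(\mu)+t^kf_k(\xi,\mu,t)\,,
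\end{equation}
where the $\alpha_j$ and $f_k$ are smooth, and $f_k$ and its $t$-derivatives lie in $S^0$ for small $t$.

To pass from $k$ to $k+1$, we solve
$$
2(\xi^2-\alpha_0)\phi'+2\xi\phi=-f\,,\qquad f\eqdefa f_k(\cdot,\mu,0)+\alpha_k\,.
$$
Choose $\alpha_k(\mu)$ so that $\int_{-\sqrt{\alpha_0}}^{\sqrt{\alpha_0}}f\,(\alpha_0-\xi^2)^{-1/2}d\xi=0$. Then a solution is
$$
\phi(\xi)=-\frac1{2|\xi^2-\alpha_0|^{1/2}}\int_{\pm\sqrt{\alpha_0}}^\xi\frac{|y^2-\alpha_0|^{1/2}}{y^2-\alpha_0}\,f(y)\,dy\,,
$$
and both base points give the same function. It is smooth in $(\xi,\mu)$ across the turning points, by the identity
$$
|\xi|^{-1/2}\int_0^\xi|y|^{1/2}y^{-1}g(y)\,dy=\int_0^1y^{-1/2}g(y\xi)\,dy\,.
$$
At infinity $\phi=O(|\xi|^{-1}\log|\xi|)$, and the equation gives $\phi\in S^{-1/2}$. For small $t$, the map $X=\xi+t^k\phi$ is a diffeomorphism. Expanding \eqref{e:liouville} gives the potential
$$
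\xi^2-\sum_{j<k}t^j\alpha_j+t^k\big(f_k(\cdot,\mu,0)+2(\xi^2-\alpha_0)\phi'+2\xi\phi\big)+t^{k+1}f_{k+1}\,,
$$
with $f_{k+1}$ as required. This is \eqref{e:Vk} at order $k+1$.

By Borel's lemma, choose a smooth $\mathcal I(\mu,t)$ with Taylor series $\frac12\sum_jt^j\alpha_j(\mu)$ at $t=0$. Then $\nn(h,\mu,1)$ is the number of negative eigenvalues of $-h^2\partial_\xi^2+\xi^2-2\mathcal I(\mu,h^2)$ plus a potential that is uniformly $O(h^{2k})$. The eigenvalues of $-h^2\partial_\xi^2+\xi^2$ are $(2m+1)h$, and $k$ is arbitrary. The min-max principle concludes the proof.
\end{proof}

\end{document}
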